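\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}

\title{A short proof of generic exponential separation\\
for analytic IFSs on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
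\frenchspacing
\maketitle

\begin{abstract}
B\'ar\'any, Kolossv\'ary and Troscheit proved that the strong exponential separation condition
holds on a $\cC^2$-open and dense set of analytic IFSs on the interval. We give a short,
self-contained proof of this theorem and of their sufficient condition for exponential separation.
The main simplification is in the proof of density. We add to each map a small explicit term with
its own branch point on the boundary of a complex neighbourhood of the interval, and this separates
all pairs of words at once. As a by-product we obtain explicit exponentially separated IFSs close
to any given analytic IFS.
\end{abstract}

\section{Introduction and main results}

A finite family $\Phi=(f_i)_{i=1}^N$ of contractions of an interval is called an iterated function
system (IFS). Hutchinson~\cite{Hutchinson} associated to it an attractor and a family of stationary
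measures. When the maps are smooth enough, the dimensions of these objects have natural upper
bounds, and a basic problem is to decide whether the bounds are attained when the cylinders
overlap.

For self-similar systems on the line, Hochman~\cite{Hochman} proved that they are attained as soon
as distinct compositions of length $n$ are exponentially separated. Rapaport~\cite{Rapaport} proved
the same for real analytic systems whose attractor is not a point, and Feng and
Rapaport~\cite{FengRapaport} treated holomorphic systems in the plane. These theorems raise the
question of how often a non-linear system is exponentially separated.

B\'ar\'any, Kolossv\'ary and Troscheit~\cite{BKT} answered it on the line. They introduced a dual
IFS on a space of analytic functions and showed that strong separation of the dual system implies
exponential separation of the original one. They then proved that the former property is open and
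dense in the $\cC^2$ topology. K\"aenm\"aki~\cite{Kaenmaki} simplified the first implication, gave
another proof of genericity, and extended the theory to separation modulo M\"obius maps and to
higher dimensions.

The aim of this note is to prove the two main theorems of~\cite{BKT} by a much shorter argument.
Beyond calculus, it needs only the basic facts about holomorphic functions, up to Montel's theorem.
No result of the papers above is used in the proofs.

\subsection{Notation and main results}

Let $I=[0,1]$ and $\cB_r\coloneqq\{z\in\mathbb{C}:\operatorname{dist}(z,I)<r\}$, which is a convex
set. We write $\|h\|_A\coloneqq\sup_A|h|$ and
$\|h\|_{\cC^2}\coloneqq\|h\|_I+\|h'\|_I+\|h''\|_I$. For $N\geq2$, let $\fS_N$ be the space of tuples
$\Phi=(f_i)_{i=1}^N$ of real analytic maps $f_i\colon I\to I$ with $0<|f_i'|<1$ on $I$. It carries
the metric
\[
  d_2\big((f_i)_{i=1}^N,(g_i)_{i=1}^N\big)\coloneqq\max_i\|f_i-g_i\|_{\cC^2}.
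\]
This is the space considered in~\cite{BKT}. The definition given there also asks that, for some
$\eps>0$, the maps are holomorphic on $\cB_{2\eps}$, satisfy $0<|f_i'|<1$ on $\overline{\cB_\eps}$
and send $\overline{\cB_\eps}$ into $\cB_\eps$. All of this holds automatically for small $\eps$,
by compactness and~\eqref{eq:inward} below.

Let $\Sigma_n\coloneqq\{1,\dots,N\}^n$, let $\Sigma_*\coloneqq\bigcup_{n\geq0}\Sigma_n$, and let
$\Sigma\coloneqq\{1,\dots,N\}^{\mathbb{N}}$ with the product topology. The length of a word $\bi$
is $|\bi|$ and its prefix of length $n$ is $\bi|_n$. In compositions we let the \emph{first} letter
act first:
\[
  f_{\bi}\coloneqq f_{i_n}\circ\dots\circ f_{i_1}\quad\text{for }\bi=(i_1,\dots,i_n),
  \qquad f_\emptyset\coloneqq\mathrm{Id}.
\]
Thus $f_{\bu\bi}=f_{\bi}\circ f_{\bu}$. This reverses the customary order, which makes no difference
to the following definition.

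\begin{definition}
An IFS $\Phi\in\fS_N$ satisfies the \emph{strong exponential separation condition (SESC)} if there
is $c>0$ such that $\|f_{\bi}-f_{\bj}\|_I\geq c^n$ for every $n\geq1$ and all distinct
$\bi,\bj\in\Sigma_n$.
\end{definition}

The main theorem is~\cite[Theorem~1.4]{BKT}.

\begin{theorem}\label{thm:generic}
There is an open and dense subset of $(\fS_N,d_2)$ on which the SESC holds.
\end{theorem}

To describe this subset, write $Tf\coloneqq f''/f'$ for the pre-Schwarzian derivative. As
in~\cite{BKT}, define the \emph{dual projection} of a word $\bi\in\Sigma\cup\Sigma_*$ by
\begin{equation}\label{eq:H}
  H_{\bi}(x)\coloneqq\sum_{n=1}^{|\bi|}f_{\bi|_{n-1}}'(x)\cdot Tf_{i_n}\big(f_{\bi|_{n-1}}(x)\big).
\end{equation}
We call $\Phi$ \emph{dually separated} if
\[
  H_{\bi}\not\equiv H_{\bj}\text{ on }I\qquad\text{for all }\bi,\bj\in\Sigma\text{ with }i_1\neq j_1.
\]
In the language of~\cite{BKT}, this is the strong separation condition for the dual IFS.

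\begin{theorem}\label{thm:sufficient}
Every dually separated $\Phi\in\fS_N$ satisfies the SESC.
\end{theorem}

This is~\cite[Theorem~2.2]{BKT}. It contains the second main result of that paper,
\cite[Theorem~1.5]{BKT}, where $H_{\bi}\not\equiv H_{\bj}$ is assumed for all distinct words of
equal length, finite or infinite.

Density comes from the following explicit construction, which is the main new ingredient.

\begin{theorem}\label{thm:perturb}
Let $\Phi=(f_i)_{i=1}^N\in\fS_N$. Take $\rho>0$ so small that every $f_i$ is holomorphic near
$\overline{\cB_\rho}$ and satisfies $0<|f_i'|<1$ on $\overline{\cB_\rho}$. Choose distinct points
$a_1,\dots,a_N\in I$ and put
\[
  q_i(x)\coloneqq x(1-x)\big((x-a_i)^2+\rho^2\big)^{3/2}.
\]
Then for every sufficiently small real $t\neq0$, the IFS $\Phi_t\coloneqq(f_i+tq_i)_{i=1}^N$ belongs
to $\fS_N$ and is dually separated.
\end{theorem}

We prove Theorem~\ref{thm:sufficient} in Section~\ref{sec:sufficient}, and
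Theorems~\ref{thm:perturb} and~\ref{thm:generic} in Section~\ref{sec:generic}.

\subsection{Discussion}

\subsubsection{Relation to earlier proofs}

The functions $H_{\bi}$ are due to~\cite{BKT}, and so is the plan of showing that dual separation is
sufficient, open and dense. What changes is the way the three steps are carried out.

\emph{Density.} In~\cite{BKT} one first removes all coincidences between compositions. One then fixes
a deep level of dual cylinders and selects a point for each pair of cylinders, so that the orbits of
these points avoid each other. Finally one builds analytic bump functions with prescribed $2$-jets
along the orbits and estimates their $\cC^2$ norms. On the line, K\"aenm\"aki also uses
perturbations localised inside the interval, and his treatment of genericity includes a
transversality argument with a counting lemma and a small-ball lemma; see the account
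in~\cite[Section~1.4]{Kaenmaki}. Here the perturbation is given by one formula. No words or orbits
have to be selected or counted, and no small parameter $t\neq0$ has to be excluded.

The closest precedents we know for this step are also in~\cite{Kaenmaki}: planar systems are perturbed
at the boundary of their domain, and M\"obius systems in dimension at least three are separated
through their poles. We also rely on the classical observation that composing with a holomorphic
contraction enlarges the domain of analyticity, which is familiar from Ruelle's work on transfer
operators~\cite{Ruelle}.

\emph{Sufficiency.} The proof in~\cite{BKT} controls all derivatives of $H_{\bi}$ through Fa\`a di
Bruno's formula and ends with a case distinction. K\"aenm\"aki replaced this by a Cauchy estimate and
Rouch\'e's theorem, deducing the result on the line from its planar version. We also work in the
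complex domain, but we rescale $f_{\bi}-f_{\bj}$ itself and apply a soft Remez-type inequality to
it, so smallness never has to be transferred to the derivatives of $H_{\bi}-H_{\bj}$. The principle
behind that inequality is well known: a compact family of non-zero analytic functions has bounded
order of vanishing. It was used in fractal geometry by Hochman~\cite{Hochman} and by Ren and
Shen~\cite{RenShen}, and a sequential form of it appears in~\cite{BKT}.

\emph{Openness.} Both earlier proofs establish a Lipschitz estimate for $\Phi\mapsto H_{\bi}$ that is
uniform in $\bi$. Continuity is enough, and it follows from the uniform convergence
of~\eqref{eq:H}.

We do not treat the extensions in~\cite{Kaenmaki} to separation modulo M\"obius maps or to higher
dimensions.

\subsubsection{Concrete examples}

The admissible range of $t$ in Theorem~\ref{thm:perturb} is explicit; see~\eqref{eq:t}. For $\rho=1$,
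formula~\eqref{eq:q'} gives $\|q_i'\|_{\cB_1}\leq3\cdot5^{3/2}+24\cdot5^{1/2}<100$. Hence, for
instance, the pair
\[
  x\mapsto\frac{9x}{10}+\frac{x(1-x)(x^2+1)^{3/2}}{1000},\qquad
  x\mapsto\frac{9x+1}{10}+\frac{x(1-x)\big((x-1)^2+1\big)^{3/2}}{1000}
\]
satisfies the SESC. The criterion of~\cite[Proposition~1.8]{BKT} does not reach this example, since
its hypothesis forces $|f_i'|<1/2$.

\section{The key idea: singularities of the dual projection}

\subsection{Basic properties}

We say that $\rho>0$ is a \emph{radius of contraction} for $\Phi\in\fS_N$ if every $f_i$ extends
holomorphically to $\cB_\rho$ and there are constants $c_{\min},c_{\max}$ with
\[
  0<c_{\min}\leq|f_i'(z)|\leq c_{\max}<1\qquad\text{for all }z\in\cB_\rho\text{ and all }i.
\]
Every small enough $\rho$ has this property. It is important that we do not ask $f_i''$ to be bounded
on $\cB_\rho$. Integrating $f_i'$ along segments that start in $I$, and using $f_i(I)\subseteq I$,
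we get
\begin{equation}\label{eq:inward}
  f_i(\cB_r)\subseteq\cB_{c_{\max}r}\qquad\text{for }0<r\leq\rho.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\rho$ be a radius of contraction for $\Phi$. The functions $H_{\bi}$,
$\bi\in\Sigma\cup\Sigma_*$, are holomorphic on $\cB_\rho$, and for each $\eps<\rho$ they are bounded
on $\cB_\eps$ uniformly in $\bi$. Moreover, for $\bi\in\Sigma_*$ and $\bk\in\Sigma$,
\begin{equation}\label{eq:cocycle}
  H_{\bi}=Tf_{\bi}\qquad\text{and}\qquad
  H_{\bi\bk}=Tf_{\bi}+f_{\bi}'\cdot(H_{\bk}\circ f_{\bi})\qquad\text{on }\cB_\rho.
\end{equation}
\end{lemma}

\begin{proof}
Each $Tf_i$ is holomorphic on $\cB_\rho$, hence bounded on $\cB_\eps$. By~\eqref{eq:inward}, the
$n$th term of~\eqref{eq:H} has modulus at most $c_{\max}^{n-1}\max_i\|Tf_i\|_{\cB_\eps}$ on
$\cB_\eps$. This gives the first claim. The first identity in~\eqref{eq:cocycle} is the logarithmic
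derivative of $f_{\bi}'=\prod_{n=1}^{|\bi|}f_{i_n}'\circ f_{\bi|_{n-1}}$. For the second, split the
series for $H_{\bi\bk}$ after $|\bi|$ terms and apply the chain rule to the remaining ones.
\end{proof}

\begin{lemma}\label{lem:open}
The quantity
\[
  \Delta(\Phi)\coloneqq\min\big\{\|H_{\bi}-H_{\bj}\|_I:\bi,\bj\in\Sigma,\ i_1\neq j_1\big\}
\]
is well defined and continuous on $(\fS_N,d_2)$. In particular, the dually separated IFSs form the
open set $\{\Delta>0\}$.
\end{lemma}

\begin{proof}
The evaluations $(f,x)\mapsto f(x),f'(x),f''(x)$ are jointly continuous for the $\cC^2$ norm, and
each term of~\eqref{eq:H} involves only finitely many letters of $\bi$. So each term is a continuous
function of $(\Phi,\bi,x)\in\fS_N\times\Sigma\times I$. Every point of $\fS_N$ has a neighbourhood on
which $\|f_i'\|_I\leq\theta$ and $\|Tf_i\|_I\leq M$ for some constants $\theta<1$ and $M$. There the
$n$th term has modulus at most $M\theta^{n-1}$, so $H_{\bi}(x)$ is continuous in $(\Phi,\bi,x)$.
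Taking a maximum or a minimum over a compact factor preserves continuity, and both $I$ and
$\{(\bi,\bj)\in\Sigma^2:i_1\neq j_1\}$ are compact.
\end{proof}

\subsection{Reading off the first letter}

Only the first term of~\eqref{eq:H} evaluates a pre-Schwarzian derivative near the boundary of
$\cB_\rho$. A singularity on that boundary can therefore identify the first letter of a word.

\begin{proposition}\label{prop:singular}
Let $\rho$ be a radius of contraction for $\Phi\in\fS_N$. If $Tf_i-Tf_j$ is unbounded on $\cB_\rho$
whenever $i\neq j$, then $\Phi$ is dually separated.
\end{proposition}

\begin{proof}
Let $\bi=i\bk\in\Sigma$, where $i$ is a letter. By~\eqref{eq:cocycle},
\[
  H_{\bi}-Tf_i=f_i'\cdot(H_{\bk}\circ f_i).
\]
The right-hand side is bounded on $\cB_\rho$, because $f_i$ maps $\cB_\rho$ into
$\cB_{c_{\max}\rho}$, where $H_{\bk}$ is bounded by Lemma~\ref{lem:basic}. Hence, if $i_1\neq j_1$,
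the holomorphic function $H_{\bi}-H_{\bj}$ is unbounded on $\cB_\rho$. By the identity theorem it
cannot vanish identically on $I$.
\end{proof}

\section{Proof of the sufficient condition}\label{sec:sufficient}

We need one fact about holomorphic functions.

\begin{lemma}\label{lem:flat}
Given $\eps,L,\delta>0$, there is an integer $m\geq1$ with the following property. If $h$ is
holomorphic on $\cB_\eps$ and real on $I$, with $\|h'\|_{\cB_\eps}\leq L$ and
$\|h\|_{\cC^2}\geq\delta$, then
\[
  \|h\|_J\geq|J|^m\qquad\text{for every closed interval }J\subseteq I\text{ with }0<|J|\leq1/m.
\]
\end{lemma}

\begin{proof}
Suppose that every $m$ admits a counterexample $(h_m,J_m)$. Then $|h_m|\leq1+L(1+2\eps)$ on
$\cB_\eps$. By Montel's theorem we may pass to a subsequence along which $h_m\to h$ locally
uniformly, together with all derivatives, and $J_m$ converges to a point $x\in I$. Then
$\|h\|_{\cC^2}\geq\delta$ and $h(x)=0$.

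Fix $k\geq1$ and write $J_m=[x_m,x_m+ks_m]$. By the mean value theorem for finite differences, there
is $\xi_m\in J_m$ with
\[
  s_m^k\,h_m^{(k)}(\xi_m)=\sum_{l=0}^k(-1)^{k-l}\binom{k}{l}h_m(x_m+ls_m).
\]
Hence $|h_m^{(k)}(\xi_m)|\leq(2k)^k|J_m|^{m-k}\to0$, and so $h^{(k)}(x)=0$. As $k$ was arbitrary,
$h\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Fix a radius of contraction $\rho$, put $\eps\coloneqq\rho/2$, and fix any $\bk\in\Sigma$. By
Lemma~\ref{lem:basic} there is $M$ with $\|H_{\bi}\|_{\cB_\eps}\leq M$ for all words $\bi$. For
finite $\bi$ we have $f_{\bi}'(z)=f_{\bi}'(0)\exp\int_0^zH_{\bi}$ by~\eqref{eq:cocycle}. With
$K\coloneqq e^{M(1+\eps)}$ this gives
\begin{equation}\label{eq:distortion}
  K^{-1}|f_{\bi}'(0)|\leq|f_{\bi}'(z)|\leq K|f_{\bi}'(0)|\qquad\text{for }z\in\cB_\eps.
\end{equation}

Take two distinct words of length $n$ and write them as $\bu\bi$ and $\bu\bj$ with $i_1\neq j_1$. We
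may assume that $\lambda\coloneqq|f_{\bi}'(0)|\geq|f_{\bj}'(0)|$. Note that
$c_{\min}^n\leq\lambda\leq1$. Put
\[
  h\coloneqq(f_{\bi}-f_{\bj})/\lambda.
\]
By~\eqref{eq:distortion}, $\|h'\|_{\cB_\eps}\leq2K$. By~\eqref{eq:cocycle},
\[
  H_{\bi\bk}-H_{\bj\bk}
  =\frac{\lambda}{f_{\bi}'}\,\big(h''-H_{\bj}\,h'\big)
  +\lambda h'\cdot(H_{\bk}\circ f_{\bi})
  +f_{\bj}'\cdot\big(H_{\bk}\circ f_{\bi}-H_{\bk}\circ f_{\bj}\big).
\]
On $I$, the three terms have modulus at most $K(|h''|+M|h'|)$, $M|h'|$ and $\|H_{\bk}'\|_I\,|h|$,
respectively. The left-hand side has norm at least $\Delta(\Phi)$ on $I$, and $\Delta(\Phi)>0$ by
Lemma~\ref{lem:open}. Therefore
\[
  \|h\|_{\cC^2}\geq\delta\coloneqq\frac{\Delta(\Phi)}{K+KM+M+\|H_{\bk}'\|_I}>0.
\]

Let $m$ be given by Lemma~\ref{lem:flat} for $\eps$, $L=2K$ and $\delta$. It depends neither on $n$
nor on the two words. The interval $f_{\bu}(I)$ has length at least $c_{\min}^n$, so it contains a
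closed interval $J$ of length $(c_{\min}/m)^n\leq1/m$. We conclude that
\[
  \|f_{\bu\bi}-f_{\bu\bj}\|_I=\lambda\|h\|_{f_{\bu}(I)}\geq c_{\min}^n\,|J|^m
  =\big(c_{\min}^{m+1}m^{-m}\big)^n.\qedhere
\]
\end{proof}

\section{An open and dense set of IFSs with the SESC}\label{sec:generic}

\subsection{The perturbation}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Let $P_i(z)\coloneqq(z-a_i)^2+\rho^2$. For $z=x+\sqrt{-1}\,y\in\cB_\rho$ we have $|y|<\rho$, so
\begin{equation}\label{eq:P}
  \operatorname{Re}P_i(z)=(x-a_i)^2+\rho^2-y^2>(x-a_i)^2\geq0.
\end{equation}
Thus the principal branch of $P_i^{1/2}$ is holomorphic on $\cB_\rho$, and so is $q_i$.
Differentiating,
\begin{align}
  q_i'&=(1-2z)P_i^{3/2}+3z(1-z)(z-a_i)P_i^{1/2},\label{eq:q'}\\
  q_i''&=3z(1-z)(z-a_i)^2P_i^{-1/2}+R_i,\label{eq:q''}
\end{align}
where $R_i$ is a polynomial in $z$ and $P_i^{1/2}$. In particular, $q_i'$ and $R_i$ are bounded on
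$\cB_\rho$. Let $t$ be real with
\begin{equation}\label{eq:t}
  0<|t|\max_i\|q_i'\|_{\cB_\rho}<\min_i\min_{z\in\overline{\cB_\rho}}
  \min\big\{|f_i'(z)|,\,1-|f_i'(z)|\big\},
\end{equation}
and set $g_i\coloneqq f_i+tq_i$. Then $|g_i'|$ is bounded away from $0$ and $1$ on $\cB_\rho$. On
$I$, the map $g_i$ is real and monotone, and it agrees with $f_i$ at both endpoints, so
$g_i(I)=f_i(I)\subseteq I$. Hence $\Phi_t\in\fS_N$, and $\rho$ is a radius of contraction for
$\Phi_t$.

Now let $i\neq j$ and let $z=a_i+\sqrt{-1}\,y$ with $y\uparrow\rho$. Then $P_i(z)=\rho^2-y^2\to0$,
while $z(1-z)(z-a_i)^2$ has a non-zero limit. So $|q_i''(z)|\to\infty$ by~\eqref{eq:q''}. On the
other hand, $|P_j(z)|\geq(a_i-a_j)^2>0$ by~\eqref{eq:P}, so $q_j''(z)$ stays bounded. Since $f_i''$
and $f_j''$ are bounded on $\cB_\rho$, it follows that $|Tg_i(z)|\to\infty$ while $Tg_j(z)$ stays
bounded. By Proposition~\ref{prop:singular}, $\Phi_t$ is dually separated.
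\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

\begin{proof}
The set of dually separated IFSs is open by Lemma~\ref{lem:open}. It is dense by
Theorem~\ref{thm:perturb}, since $d_2(\Phi,\Phi_t)=|t|\max_i\|q_i\|_{\cC^2}\to0$ as $t\to0$. Its
elements satisfy the SESC by Theorem~\ref{thm:sufficient}.
\end{proof}

The same argument gives density in a finer topology and openness in a coarser one.

\begin{remark}
Density does not require shrinking the domain of the maps. Suppose that the $f_i$ are holomorphic on
$\cB_{2\eps}$ with $0<|f_i'|<1$ on $\overline{\cB_\eps}$. Apply Theorem~\ref{thm:perturb} with $\rho$
slightly larger than $\eps$, and fix a small $t\neq0$. By Runge's theorem, $P_i^{3/2}$ is a locally
uniform limit of polynomials on $\cB_\rho$, and by symmetry these can be taken with real
coefficients. Replace $P_i^{3/2}$ in $q_i$ by a close enough approximant. This preserves the bounds
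$0<|g_i'|<1$ on $\overline{\cB_\eps}$ and the values at $0$ and $1$, and by Lemma~\ref{lem:open} it
preserves dual separation. So $\Phi$ can be made dually separated by adding polynomials that are
arbitrarily small on $\cB_\eps$.
\end{remark}

\begin{remark}
The dually separated IFSs are open even in the $\cC^{1+\alpha}$ topology on $\fS_N$, for every
$0<\alpha\leq1$. Indeed, $H_{\bi}\equiv H_{\bj}$ if and only if the primitives
\[
  \int_0^xH_{\bi}=\sum_{n=1}^\infty
  \Big(\log\big|f_{i_n}'(f_{\bi|_{n-1}}(x))\big|-\log\big|f_{i_n}'(f_{\bi|_{n-1}}(0))\big|\Big)
\]
agree. Each term is continuous in $(\Phi,\bi,x)$ for the $\cC^1$ topology. On a small
$\cC^{1+\alpha}$ neighbourhood of any IFS, the $n$th term has modulus at most
$M\theta^{\alpha(n-1)}$ for some $M$ and some $\theta<1$. The proof of Lemma~\ref{lem:open}
therefore applies to the primitives.
\end{remark}

\end{document}
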